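\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\Mah}{\mathrm{M}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}
\title[Manin--Mumford for H\'enon maps: an elementary proof]{An elementary proof of the dynamical Manin--Mumford theorem for H\'enon maps}
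\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauthier and Zhang recently proved the conjecture of Dujardin and Favre describing the algebraic curves that contain infinitely many periodic points of a complex plane automorphism of H\'enon type. We give a short elementary proof. Equidistribution, the arithmetic Hodge index theorem, the rigidity of Julia sets and specialization are all replaced by one inequality, which bounds the height of the leading coefficient of a rational function on a curve.
\end{abstract}
\maketitle

\section{Introduction}

By Raynaud's solution of the Manin--Mumford conjecture~\cite{Ray83}, torsion points can be Zariski dense in an irreducible subvariety of a complex abelian variety only if that subvariety is a torsion coset. The dynamical Manin--Mumford problem, which goes back to S.-W.~Zhang~\cite{Zha95b}, asks for a similar description with the preperiodic points of an algebraic dynamical system in place of torsion points. For polarized endomorphisms, see \cite{GTZ11} for counterexamples to its first formulation and \cite{GNY18,DFR23} for some positive results.

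\medskip

We are concerned with polynomial automorphisms $f$ of $\Cbb^2$ \emph{of H\'enon type}, meaning that $\lim\deg(f^n)^{1/n}>1$. These maps have no periodic curve~\cite{BS91}. Dujardin and Favre~\cite{DF17} showed that a curve nevertheless contains infinitely many periodic points when it is fixed pointwise by an involution reversing an iterate of $f$, and they conjectured that there are no other examples. Gauthier and Y.~Zhang~\cite{GZ26} have just proved this conjecture. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm}[Gauthier--Zhang]\label{thm:main}
For an automorphism $f$ of $\Cbb^2$ of H\'enon type and an irreducible algebraic curve $C\subset\Cbb^2$, the following are equivalent.
\begin{enumerate}
\item Infinitely many points of $C$ are periodic under $f$.
\item There are a polynomial involution $\sigma$ of $\Cbb^2$ and an integer $r\ge1$ with $\Fix(\sigma)=C$ and $\sigma\circ f^r\circ\sigma^{-1}=f^{-r}$.
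\end{enumerate}
\end{mainthm}

The same argument gives their Bogomolov-type refinement over number fields; see Theorem~\ref{thm:bogomolov}.

\medskip

The proof that (1) implies (2) has three steps, and this division is taken from \cite{GZ26}. Put $F:=f\times f^{-1}$ and $\Delta_C:=\{(p,p):p\in C\}\subset\Cbb^4$. In Section~\ref{sect:reduction} we construct $\sigma$ under the assumption that the $F$-orbit of $\Delta_C$ is not Zariski dense.

The second and main step is a multiplicative relation between the B\"ottcher coordinates of $f$ and $f^{-1}$ along a branch of $C$ at infinity. Here our argument is new. Suppose that two rational functions of degree at most $\delta$ on a curve have local expansions $s^m$ and $\gamma s^j+\cdots$, and that the heights of their values add up to at most $H$ at infinitely many points. In Section~\ref{sect:heights} we show that
\[
m\,h(\gamma)\le 8\delta(H+1).
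\]
In Section~\ref{sect:bottcher} we apply this to two functions built from the coordinates of $f^n$ and $f^{-n}$ on $C$. Periodic points give a bound $H$ independent of $n$, and $m$ and $\delta$ both grow like $d^n$, where $d$ is the dynamical degree. So $h(\gamma)$ stays bounded. But if the relation fails, then $\gamma$ is either $\lambda^{d^n}-1$ with $\lambda$ not a root of unity, or $d^n\varepsilon$ with $\varepsilon\neq0$, and its height is unbounded.

The third step, in Section~\ref{sect:final}, deduces the non-density of the orbit from the B\"ottcher relation by counting dimensions.

\medskip

In \cite{GZ26}, the second step goes through the Green functions at all places, as in \cite{DF17}. It uses the equidistribution theorem of Yuan and Thuillier, the arithmetic Hodge index theorem of Yuan--Zhang and a rigidity theorem of Cantat--Dujardin, and a specialization argument is then needed to pass from number fields to $\Cbb$. None of these tools appears below. The other two steps are shortened versions of those of \cite{GZ26}. The first no longer needs the Zariski density of periodic points, Zariski's Main Theorem or purity of the branch locus. In the third, Gauthier and Zhang apply Xie's algebraicity criterion~\cite{Xie22}; we prove the required case directly by the classical method of auxiliary polynomials. We also include a proof that (2) implies (1).

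Besides standard facts on algebraic varieties and heights, the proof of Theorem~\ref{thm:main} quotes only two normal forms, both consequences of Jung's theorem. They are stated at the beginning of Section~\ref{sect:reduction}.

\subsection*{AI statement} This text, including its proofs, was produced by a language model.

\section{Reduction to the non-density of an orbit of curves}\label{sect:reduction}

\subsection{Normal forms and branches at infinity}\label{sect:normal}
A polynomial involution $\sigma\ne\id$ of $\Cbb^2$ that fixes a curve pointwise is polynomially conjugate to the reflection $(x,y)\mapsto(x,-y)$; see \cite{GM03}. In particular $\Fix(\sigma)$ is an irreducible curve, and it has a reduced equation $q$ with $q\circ\sigma=-q$.

By Friedland--Milnor~\cite{FM89}, an automorphism of H\'enon type is polynomially conjugate to a \emph{generalized H\'enon map}
\[
f=f_\ell\circ\dots\circ f_1,\qquad f_i(x,y)=(y,p_i(y)-a_ix),
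\]
where $a_i\neq0$ and $d_i:=\deg p_i\ge2$. Theorem~\ref{thm:main} is invariant under conjugation, so we assume from now on that $f$ has this form. Put $d:=d_1\cdots d_\ell$. The first component of $f$ has degree less than $d$, and the second is $c_+y^d$ plus terms of degree less than $d$, with $c_+\neq0$. Exchanging $x$ and $y$ turns $f^{-1}$ into another generalized H\'enon map of degree $d$, with leading coefficient $c_-$, say. Every statement about $f$ thus has a counterpart for $f^{-1}$. Choose $\beta_\pm$ with $\beta_\pm^{d-1}=c_\pm$ and put
\[
(u_+,z_+):=\Bigl(\frac xy,\frac1{\beta_+y}\Bigr),\qquad
(u_-,z_-):=\Bigl(\frac yx,\frac1{\beta_-x}\Bigr).
\]
These are affine charts of $\Pbb^2$ centered at $[0:1:0]$ and $[1:0:0]$ respectively.

For an irreducible curve $\Gamma\subset\Cbb^2$, let $\hat\Gamma$ be its smooth projective model. A \emph{branch at infinity} of $\Gamma$ is a point of $\hat\Gamma$ at which $x$ or $y$ has a pole. The next lemma is a version of \cite[Proposition~4.2]{BS91}.

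\begin{lem}\label{lem:branch}
Let $\Gamma\subset\Cbb^2$ be an irreducible curve.
\begin{enumerate}
\item There is $N\ge0$ such that, for all $n\ge0$, the functions $u_\pm\circ f^{\pm(N+n)}$ and $z_\pm\circ f^{\pm(N+n)}$ vanish to order at least $d^n$ at every branch at infinity of $\Gamma$.
\item The degree of $f^n(\Gamma)$ tends to infinity as $n\to\pm\infty$. In particular $\Gamma$ is not periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $p_i,a_i,d_i$ periodically to all $i\in\Zbb$, and define polynomials $x_i$ by $x_0=x$, $x_1=y$ and
\begin{equation}\label{eq:recurrence}
x_{i+1}+a_ix_{i-1}=p_i(x_i),
\end{equation}
so that $f^n=(x_{\ell n},x_{\ell n+1})$. Fix a branch at infinity and let $e_i\ge0$ be the order of the pole of $x_i$ there, with $e_i=0$ if $x_i$ is regular. Two consecutive $e_i$ cannot vanish, since \eqref{eq:recurrence} would then make both $x$ and $y$ regular. The $e_i$ cannot decrease forever, so $e_j\ge e_{j-1}$ for some $j\ge1$, and then $e_j>0$. By induction, \eqref{eq:recurrence} gives $e_{i+1}=d_ie_i$ for all $i\ge j$. If $\ell N\ge j$ and $i=\ell(N+n)$, we get
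\[
e_{i+1}\ge e_{i+1}-e_i\ge e_i\ge d^n .
\]
This proves (1) for the sign $+$. It also shows that $y$ has a pole of order at least $d^n$ on $f^{N+n}(\Gamma)$, so this curve has degree at least $d^n$. The case of $f^{-1}$ is symmetric.
\end{proof}

\subsection{Construction of the involution}
We follow \cite[\S2]{GZ26}, with some shortcuts.

\begin{prop}\label{prop:involution}
If $\bigcup_{n\ge N}F^n(\Delta_C)$ is not Zariski dense in $\Cbb^4$ for some $N$, then condition \textup{(2)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $Z$ be the Zariski closure of this union. The decreasing sequence of closed sets $F^n(Z)$ is stationary and $F$ is an automorphism, so $F(Z)=Z$. Hence $\Delta_C$ lies in an irreducible component $Y$ of $Z$, and $F^r(Y)=Y$ for some $r\ge1$. Let $\pi_1,\pi_2:Y\to\Cbb^2$ be the projections. The closure of $\pi_1(Y)$ is irreducible, $f^r$-invariant and contains $C$. Thus $\pi_1$ is dominant, by Lemma~\ref{lem:branch}.

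Suppose that $Y$ is a hypersurface. For a general $p$, the fiber $Y_p:=\pi_2(\pi_1^{-1}(p))$ is a curve. The curves $f^{-rn}(Y_p)=Y_{f^{rn}(p)}$ then all have degree at most $\deg Y$, contrary to Lemma~\ref{lem:branch}. So $\dim Y=2$.

Let $U\subset\Cbb^2$ be the largest Zariski open set over which $\pi_1$ is finite and \'etale. It is nonempty and $f^r$-invariant. As no curve is periodic, $\Cbb^2\setminus U$ is finite, so $U$ is simply connected. The covering $\pi_1^{-1}(U)\to U$ is connected because $Y$ is irreducible, hence it is an isomorphism. The map $\sigma:=\pi_2\circ\pi_1^{-1}$ is regular outside a finite set, so it is polynomial, and $Y$ is its graph. From $\Delta_C\subset Y=F^r(Y)$ we obtain
\[
\sigma|_C=\id,\qquad \sigma\circ f^r=f^{-r}\circ\sigma .
\]
Thus $\sigma^2$ commutes with $f^r$, and it fixes pointwise the infinitely many curves $f^{rn}(C)$. So $\sigma^2=\id$. Finally $\sigma\ne\id$ because $f^{2r}\neq\id$. Hence $\Fix(\sigma)$ is an irreducible curve, which must be $C$.
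\end{proof}

\section{A height bound for leading coefficients}\label{sect:heights}

Let $k\subset\Cbb$ be the algebraic closure of the field generated by the $a_i$, the coefficients of the $p_i$ and those of an equation of $C$.

\subsection{Arithmetic preliminaries}

\subsubsection{Mahler measure}
The Mahler measure $\Mah(P)$ of a nonzero complex polynomial $P$ in several variables is the exponential of the mean of $\log|P|$ on the unit torus. It is multiplicative. By Jensen's formula, $\Mah(X-a)=\max\{1,|a|\}$, and $\Mah(P)$ is at least the modulus of the leading coefficient of $P$ for the lexicographic order. If $\|P\|$ is the Euclidean norm of the coefficients and $\delta_1,\dots,\delta_n$ are the partial degrees, then
\begin{equation}\label{eq:mahler}
\Mah(P)\le\|P\|\le2^{\delta_1+\dots+\delta_n}\,\Mah(P).
\end{equation}
See \cite[\S1.6]{BG06} for these facts.

\subsubsection{Heights on $k$}
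If $k=\overline\Qbb$, what follows is the usual Weil height, and $\int dv$ is the normalized sum over the places of a number field. In general we use a simple instance of Moriwaki's heights \cite{Mor00}, \cite[Chapter~3]{CM20}. Such heights were applied to automorphisms of affine surfaces in \cite{Abb24}.

Choose a transcendence basis $T=(T_1,\dots,T_b)$ of $k$ over $\Qbb$. The field $K:=\Qbb(T)$ carries two families of absolute values:
\begin{itemize}
\item $|a|_\pi:=\Mah(\pi)^{-\ord_\pi(a)}$, for each prime element $\pi$ of $\Zbb[T]$ up to sign. Since $\Mah(\pi)\ge1$, this is a non-archimedean absolute value, possibly trivial.
\item $|a|_\theta:=|a(\theta)|$, for each point $\theta$ of the unit torus of $\Cbb^b$ with algebraically independent coordinates. Almost every $\theta$ qualifies.
\end{itemize}
Let $dv$ be the counting measure on the first family and the Haar probability measure on the second. Factoring into primes gives the product formula
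\[
\int\log|a|_v\,dv=0\qquad(a\ne0).
\]
For a finite extension $L$ of $K$, replace each $v$ by its extensions $w$ to $L$, with weights $[L_w:K_v]/[L:K]$. Taking norms shows that the product formula persists, and the archimedean absolute values still have total mass $1$. Each integral below involves finitely many elements of $k$, and may be computed in any $L$ containing them.

The \emph{height} of $a\in k$ is $h(a):=\int\log^+|a|_v\,dv$. It satisfies the usual rules
\[
h(aa')\le h(a)+h(a'),\qquad h(a\pm a')\le h(a)+h(a')+\log2,
\]
and $h(a^n)=|n|\,h(a)$ for $a\neq0$ and $n\in\Zbb$. On $\overline\Qbb$ it is the Weil height.

\begin{lem}\label{lem:kronecker}
If $\lambda\in k^\times$ is not a root of unity, then $T$ can be chosen so that $h(\lambda)>0$.
\end{lem}

\begin{proof}
For algebraic $\lambda$ this is Kronecker's theorem. Otherwise take $T_1=\lambda/2$, which gives $h(\lambda)=h(2T_1)=\log2$.
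\end{proof}

In the rest of this section $T$ is arbitrary. For archimedean $v$, which comes from an embedding into $\Cbb$, let $\|\cdot\|_v$ and $\Mah_v$ be the Euclidean norm and the Mahler measure. For non-archimedean $v$, both denote the largest absolute value of a coefficient. The height of a nonzero polynomial $P$ over $k$ is
\[
h_{\Mah}(P):=\int\log\Mah_v(P)\,dv .
\]
Each $\Mah_v$ is multiplicative (by Gauss's lemma in the non-archimedean case), so $h_\Mah(PQ)=h_\Mah(P)+h_\Mah(Q)$. In particular, for $P$ in one variable, $h_\Mah(P)$ is the sum of the heights of the roots, counted with multiplicity.

\subsubsection{Periodic points}
The following fact is well known; compare \cite{Sil94}.

\begin{lem}\label{lem:periodic}
The coordinates of the periodic points of $f$ lie in $k$ and have bounded height.
\end{lem}

\begin{proof}
The set $\Fix(f^n)$ is defined over $k$ and is finite by Lemma~\ref{lem:branch}, so it lies in $k^2$. By \eqref{eq:recurrence}, there is a finite set $S\subset k$ such that each $x_i^{d_i}$ is a linear combination of $1,x_i,\dots,x_i^{d_i-1},x_{i-1},x_{i+1}$ with coefficients in $S$. Given a periodic point $p$ and an absolute value $v$, choose $i$ for which $\rho:=|x_i(p)|_v$ is maximal. If $\rho\ge1$, then
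\[
\rho^{d_i}\le(d+2)\,\rho^{d_i-1}\max_{a\in S}|a|_v,
\]
where the factor $d+2$ can be omitted if $v$ is non-archimedean. Integrating the resulting bound for $\log^+\rho$, we find that both coordinates of $p$ have height at most $\log(d+2)+\sum_{a\in S}h(a)$.
\end{proof}

\subsection{The height of a plane curve}
The next lemma is a weak form of S.-W.~Zhang's inequality between the height and the essential minimum \cite{Zha95a}; see also \cite{DP99}. We do not need the sharp constant, so linear algebra is enough.

\begin{lem}\label{lem:curve}
Let $Q\in k[X,Y]$ be irreducible, with partial degrees at most an integer $\delta$. If $Q$ has infinitely many zeros $(x,y)\in k^2$ with $h(x)+h(y)\le H$, then $h_\Mah(Q)\le6\delta(H+1)$.
\end{lem}

\begin{proof}
Let $E$ be the space of polynomials with partial degrees less than $2\delta$. It has dimension $4\delta^2$. Its monomial basis defines norms $\|\cdot\|_v$ on $E$, on its dual and on their exterior powers. The multiples of $Q$ in $E$ form a subspace $V$ with basis $Q\mu_1,\dots,Q\mu_\nu$, where $\mu_1<\dots<\mu_\nu$ are monomials in lexicographic order and $\nu\ge\delta^2$. Put $\omega:=Q\mu_1\wedge\dots\wedge Q\mu_\nu$. We claim that, for every $v$,
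\begin{equation}\label{eq:wedge}
\|\omega\|_v\ge\Mah_v(Q)^\nu .
\end{equation}
If $v$ is archimedean, the Gram--Schmidt process gives an orthogonal basis $QP_1,\dots,QP_\nu$ in which $P_i$ has leading term $\mu_i$. Then $\|\omega\|_v=\prod_i\|QP_i\|_v$, and $\|QP_i\|_v\ge\Mah_v(Q)\Mah_v(P_i)\ge\Mah_v(Q)$. If $v$ is non-archimedean, we may scale $Q$ so that $\Mah_v(Q)=1$. The $Q\mu_i$ then stay linearly independent over the residue field, so $\|\omega\|_v=1$. This proves \eqref{eq:wedge}.

Since $Q$ is irreducible, $V$ consists of the elements of $E$ that vanish at all the given zeros. Its annihilator therefore has a basis $\eta_1,\dots,\eta_{\nu'}$ made of evaluations at such zeros, where $\nu'=4\delta^2-\nu\le3\nu$. The coordinates of the evaluation at $(x,y)$ are the $4\delta^2$ monomials of $E$ at that point, so
\[
\int\log\|\eta_i\|_v\,dv\le2\delta H+\log(2\delta)\le2\delta(H+1).
\]
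A subspace and its annihilator have the same Pl\"ucker coordinates, up to order, signs and a common factor. Hence \eqref{eq:wedge}, the product formula and Hadamard's inequality give
\begin{align*}
\nu\,h_\Mah(Q)\le\int\log\|\omega\|_v\,dv
&=\int\log\|\eta_1\wedge\dots\wedge\eta_{\nu'}\|_v\,dv\\
&\le3\nu\cdot2\delta(H+1).\qedhere
\end{align*}
\end{proof}

\subsection{The height of a leading coefficient}
We now read off a leading coefficient from one side of a Newton polygon. The factor $m$ in the conclusion is essential for the application.

\begin{prop}\label{prop:leading}
Let $g_1,g_2\in k(C)$ have degree at most $\delta$. Suppose that, for a formal local parameter $s$ at some point of $\hat C(k)$,
\[
g_1=s^m,\qquad g_2=\gamma s^j+O(s^{j+1}),
\]
with $m\ge1$, $j\ge0$ and $\gamma\in k^\times$. If $h(g_1(p))+h(g_2(p))\le H$ for infinitely many $p\in C(k)$, then
\[
m\,h(\gamma)\le8\delta(H+1).
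\]
\end{prop}

\begin{proof}
Let $Q$ be an irreducible polynomial with $Q(g_1,g_2)=0$. Put $e:=[k(C):k(g_1,g_2)]$ and $R:=Q^e$. The partial degrees of $Q$ are $\deg(g_2)/e$ and $\deg(g_1)/e$. So those of $R$ are at most $\delta$, and Lemma~\ref{lem:curve} gives
\[
h_\Mah(R)=e\,h_\Mah(Q)\le6\delta(H+1).
\]

Up to a factor in $k(g_1)^\times$, the polynomial $R(g_1,Y)$ is the characteristic polynomial of $g_2$ in the extension $k(C)/k(g_1)$. The latter is the product of the local characteristic polynomials at the zeros of $g_1$. At the given point the local extension is $k((s))/k((s^m))$, so
\[
\prod_{\zeta^m=1}\bigl(Y-g_2(\zeta s)\bigr)\quad\text{divides}\quad R(s^m,Y)\quad\text{in }k((s))[Y].
\]
Substitute $Y=s^jZ$, and let $R_0\in k[Z]\setminus\{0\}$ be the coefficient of the lowest power of $s$ in $R(s^m,s^jZ)$. Then $\prod_{\zeta^m=1}(Z-\zeta^j\gamma)$ divides $R_0$, whence $m\,h(\gamma)\le h_\Mah(R_0)$.

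The substitution $(X,Y)=(s^m,s^jZ)$ sends distinct monomials to distinct monomials, so the nonzero coefficients of $R_0$ form a subfamily of those of $R$. Thus $\Mah_v(R_0)\le\|R_0\|_v\le\|R\|_v$ for all $v$, and \eqref{eq:mahler} gives
\[
h_\Mah(R_0)\le h_\Mah(R)+2\delta\log2\le8\delta(H+1).\qedhere
\]
\end{proof}

\section{A formal relation between B\"ottcher coordinates}\label{sect:bottcher}

\subsection{B\"ottcher coordinates along a branch}
We need the B\"ottcher coordinates of Hubbard and Oberste-Vorth~\cite{HOV94} only as formal series. In the chart $(u,z)=(u_+,z_+)$, the form of $f$ described in \S\ref{sect:normal} gives
\[
u\circ f\in zk[[u,z]],\qquad z\circ f=z^d\chi\quad\text{with }\chi\in1+zk[[u,z]].
\]
Hence $\chi\circ f^n\equiv1$ modulo $z^{d^n}$, and the product
\[
\psi_+:=z\prod_{n\ge0}(\chi\circ f^n)^{1/d^{n+1}}
\]
converges in $k[[u,z]]$, the roots being given by the binomial series. Shifting the index shows that $\psi_+\circ f=\psi_+^d$. Doing the same for $f^{-1}$, we obtain two series with
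\begin{equation}\label{eq:psi}
\psi_\pm\in z_\pm+z_\pm^2\,k[[u_\pm,z_\pm]],\qquad\psi_\pm\circ f^{\pm1}=\psi_\pm^d .
\end{equation}

Fix a branch at infinity $t_0\in\hat C(k)$ and a formal local parameter $t$ at $t_0$. Let $N$ be given by Lemma~\ref{lem:branch} for the curve $C$. For $n\ge0$, consider the elements of $k(C)\subset k((t))$ defined by
\[
u_n^\pm:=u_\pm\circ f^{\pm(N+n)}|_C,\qquad z_n^\pm:=z_\pm\circ f^{\pm(N+n)}|_C .
\]
Each is a quotient of two polynomials of degree at most $d^{N+n}$. With $\kappa:=d^N\deg C$, we therefore have
\begin{equation}\label{eq:sizes}
\deg g\le\kappa d^n\quad\text{and}\quad\ord_{t_0}g\ge d^n\qquad\text{for }g\in\{u_n^+,z_n^+,u_n^-,z_n^-\}.
\end{equation}
Put $\xi_\pm:=\psi_\pm(u_0^\pm,z_0^\pm)\in k[[t]]$. These are nonzero series, of orders $m_\pm\ge1$. By \eqref{eq:psi} and \eqref{eq:sizes},
\begin{equation}\label{eq:xi}
\xi_\pm^{d^n}=\psi_\pm(u_n^\pm,z_n^\pm)=z_n^\pm\bigl(1+O(t^{d^n})\bigr).
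\end{equation}

\subsection{The B\"ottcher relation}
The following is the formal counterpart of the relation obtained in \cite[\S\S3--4]{GZ26}.

\begin{prop}\label{prop:relation}
If $C$ contains infinitely many periodic points, then $\xi_+^A=\xi_-^B$ for some integers $A,B\ge1$.
\end{prop}

\begin{proof}
Choose the parameter $t$ so that $\xi_+=t^{m_+}$. Take $A,B\ge1$ with $Am_+=Bm_-$. Then $w:=\xi_-^B/\xi_+^A$ is a unit of $k[[t]]$; let $\lambda$ be its constant term. If $\lambda$ is a root of unity, multiply $A$ and $B$ by its order, so that $\lambda=1$. Assume for a contradiction that $w\ne1$.

By \eqref{eq:xi}, the rational function $W_n:=(z_n^-)^B/(z_n^+)^A-1$ satisfies
\[
W_n=w^{d^n}-1+O(t^{d^n}).
\]
We claim that $W_n=\gamma_nt^j+O(t^{j+1})$ for all large $n$, where $j\ge0$ is fixed, $\gamma_n\neq0$, and $h(\gamma_n)\to\infty$ for a suitable choice of the transcendence basis $T$. There are two cases.
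\begin{itemize}
\item If $\lambda$ is not a root of unity, then $j=0$ and $\gamma_n=\lambda^{d^n}-1$. With $T$ as in Lemma~\ref{lem:kronecker}, we have $h(\gamma_n)\ge d^nh(\lambda)-\log2\to\infty$.
\item If $\lambda=1$, write $w=1+\varepsilon t^j+O(t^{j+1})$ with $j\ge1$ and $\varepsilon\ne0$. Then $\gamma_n=d^n\varepsilon$ as soon as $d^n>j$. For any $T$, we have $h(\gamma_n)\ge n\log d-h(\varepsilon)\to\infty$.
\end{itemize}

Fix such a $T$. The iterates of a periodic point are periodic, so Lemma~\ref{lem:periodic} provides a constant $H_0$ with the following property:
\begin{equation}\label{eq:bounded}
\parbox{0.8\textwidth}{for each $n\ge0$, there are infinitely many $p\in C(k)$ such that all coordinates of $f^n(p)$ and $f^{-n}(p)$ have height at most $H_0$.}
\end{equation}
Consequently there is $H$, independent of $n$, such that $h(z_n^+(p))+h(W_n(p))\le H$ for infinitely many $p\in C(k)$. By \eqref{eq:sizes}, both $z_n^+$ and $W_n$ have degree at most $(A+B)\kappa d^n$. By \eqref{eq:xi}, we can write $z_n^+=s^{m_+d^n}$ for a parameter $s=t+O(t^2)$, and the leading term of $W_n$ in this parameter is $\gamma_ns^j$. Proposition~\ref{prop:leading}, applied to $(z_n^+,W_n)$, now gives
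\[
m_+d^n\,h(\gamma_n)\le8(A+B)\kappa d^n(H+1).
\]
So $h(\gamma_n)$ is bounded, a contradiction.
\end{proof}

\section{From the B\"ottcher relation to the main theorem}\label{sect:final}

\subsection{An auxiliary polynomial}
As observed in \cite[\S5]{GZ26}, the B\"ottcher relation places a branch of each curve $F^{N+n}(\Delta_C)$ on one formal hypersurface. We approximate this hypersurface by an algebraic one.

\begin{prop}\label{prop:nondense}
If $\xi_+^A=\xi_-^B$ with $A,B\ge1$, then $\bigcup_{n\ge N}F^n(\Delta_C)$ is not Zariski dense in $\Cbb^4$.
\end{prop}

\begin{proof}
Let $\Ocal:=k[[u_+,z_+,u_-,z_-]]$ be the ring of series in four independent variables, with maximal ideal $\mfr$. Put $\Theta:=\psi_+^A-\psi_-^B\in\Ocal$, a nonzero series of order $\mu=\min\{A,B\}$. By \eqref{eq:xi},
\[
\Theta(u_n^+,z_n^+,u_n^-,z_n^-)=0\qquad\text{for all }n\ge0 .
\]
For $J\ge\mu$, multiplication by $\Theta$ embeds $\Ocal/\mfr^{J-\mu}$ in $\Ocal/\mfr^J$, so
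\[
\dim_k\Ocal/(\Theta\Ocal+\mfr^J)=\binom{J+3}{4}-\binom{J-\mu+3}{4}=O(J^3).
\]
The polynomials with partial degrees less than $D$ form a space of dimension $D^4$. For $D$ large, it therefore contains a nonzero element $P$ of $\Theta\Ocal+\mfr^{5\kappa D}$.

By \eqref{eq:sizes}, the rational function $P(u_n^+,z_n^+,u_n^-,z_n^-)$ has at most $4\kappa Dd^n$ poles on $\hat C$, counted with multiplicity, and it vanishes at $t_0$ to order at least $5\kappa Dd^n$. So it is zero for every $n\ge0$. The chart $(u_+,z_+)$ on the first factor and the chart $(u_-,z_-)$ on the second give birational coordinates on $\Cbb^2\times\Cbb^2$. Clearing denominators in $P$ thus yields a nonzero polynomial on $\Cbb^4$ that vanishes on every $F^{N+n}(\Delta_C)$.
\end{proof}

\subsection{Periodic points of reversible maps}
The converse implication is \cite[Proposition~7.1]{DF17}. Like Dujardin and Favre, we intersect $C$ with its iterates. To control multiplicities we use prime iterates and a linear computation in the spirit of \cite{SS74}.

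\begin{prop}[Dujardin--Favre]\label{prop:converse}
In Theorem~\ref{thm:main}, \textup{(2)} implies \textup{(1)}.
\end{prop}

\begin{proof}
Suppose that the set $\Sigma$ of periodic points on $C$ is finite. After replacing $r$ by a multiple, $g:=f^r$ fixes $\Sigma$ pointwise. Let $q$ be a reduced equation of $C$ with $q\circ\sigma=-q$, and put $I_n:=(q,q\circ g^n)\subset\Cbb[x,y]$ for $n\ge1$. A zero $p$ of $I_n$ satisfies $g^n(p)=\sigma(g^n(p))=g^{-n}(p)$, so it lies in $\Sigma$. Moreover,
\[
q\circ g^{-1}=-q\circ g\circ\sigma\equiv-q\circ g\pmod q .
\]
Thus $I_1=(q,q\circ g^{-1})$, and therefore $g^*I_1=I_1$.

Let $p\in\Sigma$ have maximal ideal $\mfr_p$. The space $I_1/\mfr_pI_1$ is spanned by $q$ and $q\circ g$, and $g^*$ induces an automorphism $\Lambda$ of it. So $(\Lambda-\lambda_1)(\Lambda-\lambda_2)=0$ for some $\lambda_1,\lambda_2\in\Cbb^\times$. It follows that $\Lambda^n-\alpha_n\Lambda$ is a scalar, where $\alpha_n:=\sum_{i=0}^{n-1}\lambda_1^i\lambda_2^{n-1-i}$. This sum vanishes only if $\lambda_1/\lambda_2$ is an $n$-th root of unity other than $1$, which happens for at most one prime $n$. When $\alpha_n\ne0$, the elements $q$ and $q\circ g^n$ span $I_1/\mfr_pI_1$, so $I_n$ and $I_1$ agree at $p$ by Nakayama's lemma. Hence $I_n=I_1$ for all large primes $n$.

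On the other hand, $\dim\Cbb[x,y]/I_n$ is the intersection number in $\Cbb^2$ of $C$ and $g^{-n}(C)$, hence also that of $f^N(C)$ and $f^{N-rn}(C)$. For large $n$, Lemma~\ref{lem:branch} shows that the last two curves meet the line at infinity only at $[0:1:0]$ and $[1:0:0]$ respectively. By B\'ezout's theorem, the intersection number is the product of their degrees, which tends to infinity with $n$. This is a contradiction.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) holds, Proposition~\ref{prop:relation} gives the B\"ottcher relation, Proposition~\ref{prop:nondense} shows that the orbit of $\Delta_C$ is not Zariski dense, and Proposition~\ref{prop:involution} gives (2). The converse is Proposition~\ref{prop:converse}.
\end{proof}

We end with the refinement over number fields. Let $f$ be any automorphism of H\'enon type defined over a number field $\Kbb\subset\Cbb$, with dynamical degree $d$. Kawaguchi~\cite{Kaw06} constructs a canonical height $\widehat h_f\ge0$ on $\overline\Qbb{}^2$ which vanishes at periodic points and satisfies, for some constant $c$,
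\begin{equation}\label{eq:kawaguchi}
\begin{gathered}
\widehat h_f\circ f+\widehat h_f\circ f^{-1}=(d+d^{-1})\,\widehat h_f,\\
h(x)+h(y)\le c\,\bigl(\widehat h_f(x,y)+1\bigr).
\end{gathered}
\end{equation}

\begin{thm}[Gauthier--Zhang]\label{thm:bogomolov}
Let $C$ be a geometrically irreducible plane curve defined over $\Kbb$. The set $\{p\in C(\overline\Qbb):\widehat h_f(p)<\epsilon\}$ is infinite for every $\epsilon>0$ if and only if condition \textup{(2)} of Theorem~\ref{thm:main} holds with $\sigma$ defined over $\Kbb$.
\end{thm}

\begin{proof}
Suppose that these sets are infinite. Conjugate $f$ over $\overline\Qbb$ to a generalized H\'enon map; this only changes $c$ in \eqref{eq:kawaguchi}. If $\widehat h_f(p)<(d+d^{-1})^{-n}$, then $\widehat h_f(f^{\pm n}(p))<1$. So \eqref{eq:bounded} holds with $k=\overline\Qbb$ and $H_0=2c$. The proof of Proposition~\ref{prop:relation} used periodic points only through \eqref{eq:bounded}, so we obtain $\sigma$ and $r$ as before.

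In the original coordinates, $\sigma$ agrees with $f^{-2rn}$ on $f^{rn}(C)$ for every $n$. These curves have Zariski dense union, so these conditions determine $\sigma$. They are invariant under $\Aut(\Cbb/\Kbb)$, so $\sigma$ is defined over $\Kbb$. The converse follows from Proposition~\ref{prop:converse}, since periodic points are algebraic and have canonical height zero.
\end{proof}

\end{document}
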